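\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\cl}{\mathcal L}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cj}{\mathcal J}
\newcommand{\dt}{\tilde\delta}
\newcommand{\xt}{\tilde x}
\newcommand{\yt}{\tilde y}
\newcommand{\zt}{\tilde z}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
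\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rough Volterra equations]{Rough Volterra equations: global solutions from a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rough paths; Volterra equations; Fractional Brownian motion.}
\subjclass[2020]{60L20, 60H20, 60G22}

\begin{abstract}
We give a short proof of the Deya--Tindel theorem on global existence and uniqueness for Volterra equations driven by a convolutional rough path, and in particular by a fractional Brownian motion with $H>1/3$. The solution comes from one application of Banach's theorem on the whole time interval. The Laplace density of the kernel needs one moment instead of two.
\end{abstract}

\maketitle

\section{Introduction}

Consider a H\"older path $x:[0,T]\to\R^n$, a point $a\in\R^d$ and a coefficient $\si:\R^d\to\R^{d\times n}$. This note is about the Volterra equation
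\begin{equation}\label{eq:volterra}
y_t=a+\int_0^t\phi(t-u)\,\si(y_u)\,dx_u,
\qquad\text{where}\quad
\phi(v)=\int_0^\infty e^{-v\xi}\hat\phi(\xi)\,d\xi .
\end{equation}
For a Brownian motion or a semimartingale, such equations are handled by It\^o calculus \cite{BM,Pr}. For a path with H\"older exponent in $(1/3,1/2)$, Deya and Tindel used Gubinelli's controlled paths \cite{Gu} to obtain local solutions \cite{DT1}. They then obtained global solutions \cite{DT2} by taking as unknown the function $\yt_t(\xi)=\int_0^te^{-\xi(t-u)}\si(y_u)\,dx_u$ and using the twisted increments of \cite{GT}. The journal version \cite{DT3} applies this theory to a standard rough path. Later work reaches singular kernels, by paracontrolled calculus \cite{PT} or Volterra signatures \cite{HT}, and other path-dependent coefficients \cite{KNP,AC}. Each of these extensions has its own calculus and solution spaces.

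We keep the integral and the solution space of \cite{DT2}, and give a short proof of its main theorem. Write $C^{k,b}$ for the $C^k$ functions that are bounded together with their derivatives up to order $k$, and assume throughout that
\begin{equation}\label{eq:M}
M:=\int_0^\infty(1+\xi)\,|\hat\phi(\xi)|\,d\xi<\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:M} holds, that $\si\in C^{3,b}$, and that $x$ is a fractional Brownian motion in $\R^n$ with Hurst index $H\in(1/3,1)$. Fix $T>0$ and $1/3<\ka<\min(H,1/2)$. Almost surely, for every $a$, equation \eqref{eq:volterra} has exactly one solution on $[0,T]$ among the convolutional controlled paths of regularity $\ka$, in the sense of Definition~\ref{def:solution}.
\end{theorem}

This is \cite[Theorem 1.1]{DT2}, where \eqref{eq:M} is assumed with $(1+\xi)^2$. We recover both of its parts: the deterministic theorem for an arbitrary convolutional rough path \cite[Theorem 4.16]{DT2}, and the construction of such a path above fractional Brownian motion \cite[Theorem 5.2]{DT2}.

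The obstacle to a global solution in \cite{DT2} is that the estimate for $\si(y)$ is quadratic in the norm of $y$, while the memory $\yt_s$ carried to a restarting time $s$ has no a priori bound. It is overcome there with a further family of localized path spaces, intervals of length $1/(N+k)$, balls whose growth rates solve a system of inequalities, and a patching argument. All of this, and the contour integrals of the probabilistic part, can be replaced by three observations.

\smallskip\noindent
\textit{(i)} The estimate for $\si(y)$ is linear when the Gubinelli derivative of $y$ is bounded. The Picard map bounds this derivative by $\|\si\|_\infty$ automatically. The identity behind this estimate was used by Hesse and Neam\c tu \cite{HN} to continue local solutions of rough PDEs.

\smallskip\noindent
\textit{(ii)} With a weight $e^{-\la t}$, the integration map has small norm on the whole of $[0,T]$, memory included. Thus the equation never has to be restarted: one value of $\la$ gives an invariant set, and a second gives a contraction on it. Such weights go back to Bielecki \cite{Bi}. The use of two of them follows Nualart and R\u a\c scanu \cite{NR}, and our weighted H\"older norms are of the kind used for rough equations without memory in \cite{Gu2,CGZ}.

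\smallskip\noindent
\textit{(iii)} The integral $\int_s^te^{-\xi(t-v)}dg_v$ is an average of increments of $g$. The convolutional iterated integrals are therefore explicit functions of the usual ones, with bounds uniform in $\xi$, and this is why one moment suffices in \eqref{eq:M}. The idea of starting from a standard rough path is that of \cite{DT3}.

\smallskip
These devices are known separately, and our contribution is the proof that results from combining them. We quote only the sewing lemma, Kolmogorov's criterion for rough paths, and the equivalence of moments on a Wiener chaos. No existence theorem for rough equations and no result of \cite{DT2,DT3} is used.

Section~\ref{sec:alg} sets up increments and sewing. Section~\ref{sec:rough} proves the deterministic theorem, and Section~\ref{sec:fbm} applies it to fractional Brownian motion.

\section{Algebraic integration}\label{sec:alg}

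\subsection{Convolutional increments}
For a finite-dimensional normed space $V$, let
$\cl(V)=L^1((1+\xi)|\hat\phi(\xi)|\,d\xi;V)$. We denote the norms of both $V$ and $\cl(V)$ by $|\cdot|$, and omit $V$ when it is clear. For $f\in\cl$ and $h\ge0$, set
\[
(S_hf)(\xi)=e^{-\xi h}f(\xi),\qquad \ell f=\int_0^\infty\hat\phi(\xi)f(\xi)\,d\xi .
\]
Then $S$ is a strongly continuous semigroup, and
\begin{equation}\label{eq:S}
|S_hf|\le|f|,\qquad|\ell f|\le|f|,\qquad|\ell S_hf-\ell S_{h'}f|\le|h-h'|\,|f| .
\end{equation}
Matrices act on $\cl$ pointwise in $\xi$, so they commute with $S$ and $\ell$.

Time indices lie in $[0,T]$ and are written in decreasing order. For functions of one or two times, the ordinary and twisted increments are
\begin{align*}
\delta f_{ts}&=f_t-f_s, & \delta A_{tus}&=A_{ts}-A_{tu}-A_{us},\\
\dt f_{ts}&=f_t-S_{t-s}f_s, & \dt A_{tus}&=A_{ts}-A_{tu}-S_{t-u}A_{us},
\end{align*}
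the second line being for $\cl$-valued functions.

\subsection{The sewing lemma}
We use the following classical result; see \cite{Gu,FP} or \cite[Lemma 4.2]{FH}.

\begin{lemma}\label{lem:sewing}
Let $\mu>1$, and let $A_{vu}$, $s\le u\le v\le t$, be a continuous function with values in a Banach space such that $|\delta A_{wvu}|\le N(w-u)^\mu$. Then the sums $\sum_iA_{t_{i+1}t_i}$ over partitions of $[s,t]$ converge as the mesh tends to $0$. Their limit is within $c_\mu N(t-s)^\mu$ of $A_{ts}$, where $c_\mu$ depends only on $\mu$.
\end{lemma}

The twisted version of \cite{GT,DT2} follows by freezing the terminal time, a device also used in \cite{HT}.

\begin{corollary}\label{cor:sewing}
Let $\mu>1$ and let $\Xi_{ts}$ be continuous with values in $\cl$. Let $N_{ts}$ be the least constant such that $|\dt\Xi_{wvu}|\le N_{ts}(w-u)^\mu$ on $[s,t]$, and assume $N_{T0}<\infty$. There is a unique path $\zt$ with $\zt_0=0$ and $|\dt\zt_{ts}-\Xi_{ts}|=O((t-s)^\mu)$. It is continuous, and
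\[
|\dt\zt_{ts}-\Xi_{ts}|\le c_\mu N_{ts}(t-s)^\mu .
\]
\end{corollary}

\begin{proof}
Fix $s\le t$ and put $A_{vu}=S_{t-v}\Xi_{vu}$. Then $\delta A_{wvu}=S_{t-w}\dt\Xi_{wvu}$. By Lemma~\ref{lem:sewing}, the limit $J_{ts}=\lim\sum_iS_{t-t_{i+1}}\Xi_{t_{i+1}t_i}$ exists and is within $c_\mu N_{ts}(t-s)^\mu$ of $\Xi_{ts}$. Partitions containing $u$ give $\dt J_{tus}=0$, so $\zt_t:=J_{t0}$ satisfies $\dt\zt=J$.

Any path as in the statement satisfies $\zt_t=\sum_{i<m}S_{t-t_{i+1}}\dt\zt_{t_{i+1}t_i}$ with $t_i=\min(t,iT/m)$. It is therefore the uniform limit, as $m\to\infty$, of the same sums with $\Xi$ in place of $\dt\zt$. This proves uniqueness and continuity.
\end{proof}

\section{Rough Volterra equations}\label{sec:rough}

The first two subsections recall the setting of \cite[Section 4]{DT2}, written with column vectors. The proof of the theorem occupies the last two.

\subsection{Convolutional controlled paths}
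Fix $1/3<\ka<\ga<1/2$. The signal enters through two increments, which stand for
\begin{equation}\label{eq:formal}
\xt^1_{ts}(\xi)=\int_s^te^{-\xi(t-v)}dx_v,\qquad
\xt^2_{ts}(\xi)=\int_s^te^{-\xi(t-v)}dx_v\otimes x^1_{vs},\qquad\text{with } x^1:=\ell\xt^1 .
\end{equation}
In this section we assume only the following, which is implied by \cite[Hypothesis 3]{DT2}.

\begin{hypothesis}\label{hyp}
The functions $\xt^1$ and $\xt^2$ are continuous, with values in $\cl(\R^n)$ and $\cl(\R^n\otimes\R^n)$, and $\dt\xt^1=0$. With $\xt^3_{tus}:=\dt\xt^2_{tus}-\xt^1_{tu}\otimes x^1_{us}$, there is a constant $c_x$ such that
\[
|\xt^1_{ts}|\le c_x(t-s)^\ga,\qquad|\xt^2_{ts}|\le c_x(t-s)^{2\ga},\qquad|\xt^3_{tus}|\le c_x(t-s)^{3\ga}.
\]
\end{hypothesis}

\begin{definition}
The space $\cq^\ka(V)$ consists of the pairs $\bz=(z,z')$ of $\ka$-H\"older paths, with values in $V$ and $L(\R^n,V)$, such that
\[
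r^z_{ts}:=\delta z_{ts}-z'_sx^1_{ts}=O((t-s)^{2\ka}).
\]
The space $\tilde\cq^\ka$ consists of the pairs $(\yt,\zeta)$, with $\yt$ continuous in $\cl(\R^d)$ and $\zeta$ $\ka$-H\"older in $\R^{d\times n}$, such that $\tilde r_{ts}:=\dt\yt_{ts}-\zeta_s\xt^1_{ts}=O((t-s)^{2\ka})$ in $\cl$.
\end{definition}

The linear map $P(\yt,\zeta)=(\ell\yt,\zeta)$ sends $\tilde\cq^\ka$ to $\cq^\ka(\R^d)$. This follows from \eqref{eq:S} and the identities
\begin{equation}\label{eq:memory}
\delta(\ell\yt)_{ts}=\ell\,\dt\yt_{ts}+\ell(S_{t-s}-1)\yt_s,\qquad
r^{\ell\yt}_{ts}=\ell\,\tilde r_{ts}+\ell(S_{t-s}-1)\yt_s .
\end{equation}
For $f\in C^{2,b}$ and $\by\in\cq^\ka$ we set $f(\by)=(f(y),Df(y)y')$, which belongs to $\cq^\ka$ by Lemma~\ref{lem:comp} below. We identify $a$ with the constant pair $(a,0)$.

\subsection{Integration of controlled processes}
Let $\bz\in\cq^\ka(\R^{d\times n})$, and let $z'_s$ act on tensors by $z'_s(p\otimes q)=(z'_sq)p$. The increment $\Xi_{ts}=z_s\xt^1_{ts}+z'_s\xt^2_{ts}$ satisfies
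\begin{equation}\label{eq:germ}
\dt\Xi_{tus}=-\delta z_{us}\xt^1_{tu}-\delta z'_{us}\xt^2_{tu}+z'_s\,\dt\xt^2_{tus}
=-r^z_{us}\xt^1_{tu}-\delta z'_{us}\xt^2_{tu}+z'_s\xt^3_{tus}.
\end{equation}
Hence Corollary~\ref{cor:sewing} applies with $\mu=2\ka+\ga>1$. It gives a path $\zt$, which defines $\int_0^te^{-\xi(t-u)}z_u\,dx_u$, and a linear map
\[
\cj:\cq^\ka(\R^{d\times n})\to\tilde\cq^\ka,\qquad\cj\bz=(\zt,z).
\]
The integral of \cite[Proposition 4.7]{DT2} is defined by $\dt\zt=\Xi+O((t-s)^{2\ka+\ga})$, so by uniqueness it is the same as this one. As in \cite{DT2}, the equation is an equality of controlled paths.

\begin{definition}\label{def:solution}
A solution of \eqref{eq:volterra} is an element $\tilde\by=(\yt,\zeta)$ of $\tilde\cq^\ka$ such that $\tilde\by=\cj\si(a+P\tilde\by)$. The path $y$ is then $a+\ell\yt$.
\end{definition}

\subsection{Weighted estimates}
For $\la\ge1$ and $\alpha>0$, set
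\[
[f]_0=\sup_te^{-\la t}|f_t|,\qquad
[A]_\alpha=\sup_{0<t-s\le1/\la}e^{-\la t}\frac{|A_{ts}|}{(t-s)^\alpha},
\]
where the dependence on $\la$ is left implicit, and
\[
\|\bz\|_\la=[z]_0+[z']_0+[\delta z]_\ka+[\delta z']_\ka+[r^z]_{2\ka}.
\]
The weight lies between $e^{-\la T}$ and $1$, and increments over intervals longer than $1/\la$ are controlled by the suprema of $z$ and $z'$. So each $\|\cdot\|_\la$ is equivalent to the usual complete norm of $\cq^\ka$, which has no weight and no restriction on $t-s$. In the rest of this section, constants $c$ may depend on $T,\ka,\ga,c_x,\si$ and the dimensions, but \emph{never on $\la$}.

For bounded paths $\zt$ in $\cl$ and $z$ in $V$, with $\zt_0=0$, we have
\begin{equation}\label{eq:sup}
[\zt]_0\le2[\dt\zt]_\ka,\qquad[z]_0\le|z_0|+2[\delta z]_\ka .
\end{equation}
Indeed, take $s=\max(0,t-1/\la)$ in $|\zt_t|\le|\dt\zt_{ts}|+|\zt_s|$. Either $\zt_s=0$ or $e^{-\la t}=e^{-1}e^{-\la s}$, so $[\zt]_0\le[\dt\zt]_\ka+e^{-1}[\zt]_0$. The same argument applies to $z-z_0$, with $\delta$ in place of $\dt$.

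\begin{proposition}\label{prop:linear}
For all $\bz\in\cq^\ka(\R^{d\times n})$ and $\la\ge1$,
\[
\|P\cj\bz\|_\la\le|z_0|+c\,\la^{\ka-\ga}\|\bz\|_\la .
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume $\|\bz\|_\la=1$. Put $\ep=\la^{\ka-\ga}$ and recall that $P\cj\bz=(\ell\zt,z)$. Let $0<t-s\le1/\la$, so that $t-s\le1$ and $(t-s)^\ka\le(t-s)^{\ga-\ka}\le\ep$.

From $\delta z_{ts}=z'_sx^1_{ts}+r^z_{ts}$ we get $[\delta z]_\ka\le c\ep$, and then $[z]_0\le|z_0|+c\ep$ by \eqref{eq:sup}. This deals with the second component.

By \eqref{eq:germ}, $N_{ts}\le ce^{\la t}$. Corollary~\ref{cor:sewing} then bounds $\tilde r_{ts}=\dt\zt_{ts}-z_s\xt^1_{ts}$:
\[
|\tilde r_{ts}|\le ce^{\la t}\big((t-s)^{2\ga}+(t-s)^{2\ka+\ga}\big)\le c\ep\,e^{\la t}(t-s)^{2\ka}.
\]
Since $|z_s\xt^1_{ts}|\le c\ep\,e^{\la t}(t-s)^\ka$, we obtain $[\dt\zt]_\ka\le c\ep$, and then $[\zt]_0\le c\ep$ by \eqref{eq:sup}. By \eqref{eq:S}, the memory term therefore satisfies
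\[
|\ell(S_{t-s}-1)\zt_s|\le(t-s)|\zt_s|\le c\ep\,e^{\la t}(t-s)^{2\ka}.
\]
Now \eqref{eq:memory} gives $[\ell\zt]_0+[\delta(\ell\zt)]_\ka+[r^{\ell\zt}]_{2\ka}\le c\ep$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\by,\bar\by\in\cq^\ka(\R^d)$ and $\la\ge1$. If $f\in C^{2,b}$, then
\begin{equation}\label{eq:growth}
\|f(\by)\|_\la\le c_f\,(1+\|y'\|_\infty)(1+\|\by\|_\la).
\end{equation}
If $\si\in C^{3,b}$ and $\|\by\|_1,\|\bar\by\|_1\le R$, then
\begin{equation}\label{eq:lip}
\|\si(\by)-\si(\bar\by)\|_\la\le c_R\,\|\by-\bar\by\|_\la .
\end{equation}
The constants $c_f$ and $c_R$ do not depend on $\la$.
\end{lemma}

\begin{proof}
Let $F_{ts}=\int_0^1Df(y_s+\alpha\,\delta y_{ts})\,d\alpha$. Then
\begin{gather*}
\delta f(y)_{ts}=F_{ts}\,\delta y_{ts},\qquad
\delta(Df(y)y')_{ts}=\delta(Df(y))_{ts}\,y'_s+Df(y_t)\,\delta y'_{ts},\\
r^{f(y)}_{ts}=F_{ts}\,r^y_{ts}+(F_{ts}-Df(y_s))\,y'_sx^1_{ts}.
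\end{gather*}
Here $f$, $Df$ and $F$ are bounded, while $\delta(Df(y))_{ts}$ and $F_{ts}-Df(y_s)$ are at most $c_f|\delta y_{ts}|$ in norm. Bounding $|y'_s|$ by $\|y'\|_\infty$ and $|x^1_{ts}|$ by $c(t-s)^\ka$ gives \eqref{eq:growth}.

For \eqref{eq:lip} we write the difference as a product, as in \cite[Chapter 8]{FH}. The product of two controlled paths is $\bg\bv=(gv,g'v+gv')$, and its remainder is
\[
r^{gv}_{ts}=r^g_{ts}v_s+g_sr^v_{ts}+\delta g_{ts}\,\delta v_{ts}.
\]
Also $\delta(gv)_{ts}=\delta g_{ts}v_s+g_t\delta v_{ts}$, and likewise for $g'v$ and $gv'$. In each term, put the weight $e^{-\la t}$ on the factor coming from $\bv$, and estimate the other factor through $e^T\|\bg\|_1$. This gives $\|\bg\bv\|_\la\le c\|\bg\|_1\|\bv\|_\la$. With $\bv=\by-\bar\by$, the fundamental theorem of calculus gives, in both components,
\[
\si(\by)-\si(\bar\by)=\int_0^1D\si(\bar\by+\alpha\bv)\,\bv\,d\alpha .
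\]
Finally $\|D\si(\bar\by+\alpha\bv)\|_1\le c(1+R)^2$, by \eqref{eq:growth} with $f=D\si$ and $\la=1$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:rough}
Under Hypothesis~\ref{hyp}, for every $\si\in C^{3,b}$ and $a\in\R^d$, equation \eqref{eq:volterra} has exactly one solution in $\tilde\cq^\ka$ on $[0,T]$.
\end{theorem}

\begin{proof}
Define $\Phi(\by)=a+P\cj\si(\by)$ on $\cq^\ka(\R^d)$. The maps $\tilde\by\mapsto a+P\tilde\by$ and $\by\mapsto\cj\si(\by)$ are inverse bijections between the solutions and the fixed points of $\Phi$. The second component of $\Phi(\by)$ is $\si(y)$, so $\Phi$ takes all its values in the closed set
\[
D=\{\by\in\cq^\ka(\R^d):\ y_0=a,\ \|y'\|_\infty\le\|\si\|_\infty\}.
\]

\noindent\textit{Step 1: an invariant set.} For $\by\in D$, Proposition~\ref{prop:linear} and \eqref{eq:growth} give
\[
\|\Phi(\by)\|_\la\le|a|+|\si(a)|+c\,\la^{\ka-\ga}(1+\|\by\|_\la).
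\]
Choose $\la_0$ with $c\la_0^{\ka-\ga}\le1/2$, and set $R_0=1+2|a|+2|\si(a)|$. Then $\|\Phi(\by)\|_{\la_0}\le(R_0+\|\by\|_{\la_0})/2$ on $D$. Hence the closed set
\[
B=\{\by\in D:\ \|\by\|_{\la_0}\le R_0\}
\]
is invariant under $\Phi$ and contains every fixed point of $\Phi$. It also contains $(a,0)$.

\smallskip
\noindent\textit{Step 2: contraction.} By equivalence of the norms, $\|\cdot\|_1$ is bounded on $B$ by some $R$. For $\by,\bar\by\in B$ we have $\si(y_0)=\si(\bar y_0)$. So Proposition~\ref{prop:linear} and \eqref{eq:lip} give, for every $\la\ge1$,
\[
\|\Phi(\by)-\Phi(\bar\by)\|_\la\le c\,c_R\,\la^{\ka-\ga}\|\by-\bar\by\|_\la .
\]
For large $\la$, the map $\Phi$ is a contraction of the complete space $(B,\|\cdot\|_\la)$. It has exactly one fixed point in $B$, and by Step 1 none elsewhere.
\end{proof}

\section{Application to fractional Brownian motion}\label{sec:fbm}

It remains to give a meaning to \eqref{eq:formal} and to check Hypothesis~\ref{hyp}. In this section $\ga\in(1/3,1)$, constants may depend on $M$ and $H$, and $|A|_\alpha=\sup_{s<t}|A_{ts}|/(t-s)^\alpha$ is the unweighted H\"older norm.

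\subsection{Construction of the convolutional increments}
A $\ga$-rough path is a continuous pair $(x,\XX)$ with $|\delta x|_\ga+|\XX|_{2\ga}<\infty$ that satisfies Chen's relation $\delta\XX_{tus}=\delta x_{tu}\otimes\delta x_{us}$. For smooth $x$, the canonical choice is $\XX_{ts}=\int_s^tdx_v\otimes\delta x_{vs}$.

\begin{proposition}\label{prop:lift}
Every $\ga$-rough path determines continuous increments $\xt^1,\xt^2$ such that $\dt\xt^1=0$ and, with $\xt^3$ as in Hypothesis~\ref{hyp},
\[
|\xt^1|_\ga\le c|\delta x|_\ga,\qquad
|\xt^2|_{2\ga}\le c\big(|\XX|_{2\ga}+|\delta x|_\ga^2\big),\qquad
\sup_{s<u<t}\frac{|\xt^3_{tus}|}{(t-u)^{2\ga}(u-s)^\ga}\le c|\delta x|_\ga^2 .
\]
In these norms, each $\xt^i$ is the sum of a bounded linear and a bounded quadratic function of $(\delta x,\XX)$. For smooth $x$ with canonical $\XX$, the increments are given by \eqref{eq:formal}.
\end{proposition}

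\begin{proof}
We use two integrations by parts for Riemann--Stieltjes integrals. First, for a continuous path $g$,
\[
W_{ts}[g](\xi):=\int_s^te^{-\xi(t-v)}dg_v=e^{-\xi(t-s)}\delta g_{ts}+\int_s^t\xi e^{-\xi(t-v)}\delta g_{tv}\,dv .
\]
The weights on the right are nonnegative and have total mass $1$. Thus
\begin{equation}\label{eq:W}
\sup_\xi|W_{ts}[g](\xi)|\le\sup_{s\le v\le t}|\delta g_{tv}| ,
\end{equation}
and the norm of $W_{ts}[g]$ in $\cl$ is at most $M$ times this. Moreover $\dt W[g]=0$. Second, if $p$ is $L$-Lipschitz on $[s,v]$ and $p_s=0$, then
\begin{equation}\label{eq:ibp}
\Big|\int_s^vdx_w\otimes p_w\Big|=\Big|\int_s^v\delta x_{vw}\otimes dp_w\Big|\le L\,|\delta x|_\ga(v-s)^{1+\ga}.
\end{equation}

\noindent\textit{Step 1: the increments.} Set $\xt^1=W[x]$. Its properties follow from those of $W$. The identity $\xt^1_{vs}(\xi)=\delta x_{vs}-\xi\int_s^v\xt^1_{ws}(\xi)\,dw$ holds for smooth $x$ by differentiation, and then for continuous $x$ by \eqref{eq:W}. Integrating it against $\hat\phi$ gives
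\[
x^1_{vs}=\phi(0)\,\delta x_{vs}+p^s_v,
\]
where $p^s_s=0$ and $p^s$ is Lipschitz on $[s,T]$ with constant $MT^\ga|\delta x|_\ga$. We can therefore define
\[
g^s_v=\phi(0)\,\XX_{vs}+\int_s^vdx_w\otimes p^s_w,\qquad\xt^2_{ts}=W_{ts}[g^s].
\]
In the smooth case $g^s_v=\int_s^vdx_w\otimes x^1_{ws}$, which gives \eqref{eq:formal}. The bound on $\xt^2$ follows from \eqref{eq:W} and \eqref{eq:ibp}. Both increments are continuous in $(t,s)$ for each $\xi$ and uniformly bounded, so they are continuous in $\cl$.

\smallskip
\noindent\textit{Step 2: the algebraic relation.} Fix $s\le u\le t$. For $w\ge u$, the relation $\dt\xt^1=0$ gives
\[
x^1_{ws}-x^1_{wu}=x^1_{us}+q_w,\qquad q_w:=\ell(S_{w-u}-1)\xt^1_{us}.
\]
Here $q_u=0$, and $q$ is $|\xt^1_{us}|$-Lipschitz by \eqref{eq:S}. By Chen's relation, for $v\ge u$,
\[
g^s_v-g^u_v-g^s_u=\int_u^vdx_w\otimes(x^1_{ws}-x^1_{wu})=\delta x_{vu}\otimes x^1_{us}+\int_u^vdx_w\otimes q_w .
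\]
Since $\dt W[g^s]=0$ and $W$ vanishes on constants,
\[
\dt\xt^2_{tus}=W_{tu}[g^s-g^u]=\xt^1_{tu}\otimes x^1_{us}+W_{tu}\Big[\int_u^\cdot dx_w\otimes q_w\Big].
\]
The last term is $\xt^3_{tus}$. By \eqref{eq:W} and \eqref{eq:ibp}, its norm is at most $c|\delta x|_\ga^2(t-u)^{1+\ga}(u-s)^\ga$.

Finally, $p^s$ and $q$ are linear in $x$, and the estimates are unchanged if they are built from a second path. This gives the assertion on linear and quadratic dependence.
\end{proof}

\subsection{The fractional Brownian rough path}
Fractional Brownian motion with $H>1/3$ lifts to a rough path \cite{CQ}, so the results above already apply to it. In \cite{DT2}, however, the increments \eqref{eq:formal} are defined as limits along the analytic approximation of Unterberger \cite{Un}. To obtain exactly those objects, we check by a standard Fourier computation that this approximation converges in H\"older norms. Its convergence as a rough path is due to \cite{Un}.

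Let $\nu(d\om)=\frac1{2\pi}\Gamma(2H+1)\sin(\pi H)|\om|^{1-2H}d\om$. Let $Z$ be a vector of $n$ independent Hermitian Gaussian random measures on $\R$ with control measure $\nu$, and set
\[
X^\ep_t=\int_\R\frac{e^{i\om t}-1}{i\om}\,e^{-\ep|\om|}\,Z(d\om),\qquad\ep\ge0 .
\]
Then $X=X^0$ is a fractional Brownian motion. For $\ep,\eta>0$ the paths are smooth, and
\begin{equation}\label{eq:cov}
\E\big[\dot X^{\ep,j}_u\dot X^{\eta,j}_v\big]=\int_\R e^{i\om(u-v)-(\ep+\eta)|\om|}\,\nu(d\om).
\end{equation}
For $H\neq1/2$ this equals $\frac{H(1-2H)}{\cos\pi H}\operatorname{Re}(\ep+\eta-i(u-v))^{2H-2}$. So $(X^\ep)_{\ep>0}$ has the law of the family used in \cite[Section 5]{DT2}. Let $\XX^\ep$ be the canonical iterated integral of $X^\ep$.

We use Kolmogorov's criterion in the following form \cite[Theorems 3.1 and 3.3]{FH}. Let $q\ge2$ and $0<\ga<\beta-1/q$. If a continuous random pair $(x,\XX)$ satisfies Chen's relation and
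\[
\|\delta x_{ts}\|_{L^q}\le C(t-s)^\beta,\qquad\|\XX_{ts}\|_{L^{q/2}}\le C(t-s)^{2\beta},
\]
then $|\delta x|_\ga\in L^q$ and $|\XX|_{2\ga}\in L^{q/2}$. If the difference of two such pairs satisfies the same bounds with $C\tau$ in place of $C$, then its two H\"older norms are at most $C'\tau$ in $L^q$ and $L^{q/2}$ respectively, with $C'$ independent of $\tau$ and of the pairs.

\begin{lemma}\label{lem:fbm}
Let $1/3<\ga<H<1$. There is a random $\ga$-rough path $(X,\XX)$ such that $|\delta X^\ep-\delta X|_\ga+|\XX^\ep-\XX|_{2\ga}\to0$ in every $L^p(\Omega)$, $p<\infty$, as $\ep\to0$.
\end{lemma}

\begin{proof}
Put $h=t-s$, $\rho=|\om|+|\om'|$, and
\[
k(\om)=\int_0^1e^{i\om u}du,\qquad K(\om,\om')=\iint_{0<v<u<1}e^{i(\om u+\om'v)}\,du\,dv .
\]
Let $0\le\theta\le1/6$. We use \eqref{eq:cov}, the inequality $|e^{-\ep\rho}-e^{-\eta\rho}|\le|\ep-\eta|^\theta\rho^\theta$, and a rescaling of the frequencies by $h$. For components $j\ne l$, which are independent, this gives
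\begin{align*}
\E|\delta X^{\ep,j}_{ts}-\delta X^{\eta,j}_{ts}|^2&\le|\ep-\eta|^{2\theta}h^{2H-2\theta}\int|k(\om)|^2|\om|^{2\theta}\,\nu(d\om),\\
\E|\XX^{\ep,jl}_{ts}-\XX^{\eta,jl}_{ts}|^2&=\iint h^4|K(h\om,h\om')|^2(e^{-\ep\rho}-e^{-\eta\rho})^2\,\nu(d\om)\nu(d\om')\\
&\le|\ep-\eta|^{2\theta}h^{4H-2\theta}\iint|K(\om,\om')|^2\rho^{2\theta}\,\nu(d\om)\nu(d\om').
\end{align*}
The first integral is finite because $|k(\om)|\le3/(1+|\om|)$ and $\theta<H$. For the last one, note that $|K|\le1$, that $\nu$ is locally finite, and that $|K|$ is symmetric, by the substitution $(u,v)\mapsto(1-v,1-u)$. So it suffices to consider the region $|\om|\ge\max(1,|\om'|)$. Integrating first in $u$ gives $i\om K=e^{i\om}k(\om')-k(\om+\om')$. As $k$ is bounded and square integrable, for $|\om|\ge1$ we get
\[
\int_{|\om'|\le|\om|}|K(\om,\om')|^2\,\nu(d\om')\le c\,|\om|^{-2+(1-2H)_+}.
\]
We are left with $\int_1^\infty\om^{-1-2H+2\theta+(1-2H)_+}d\om$, which is finite since $2\theta+(1-2H)_+<2/3<2H$.

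The same computation, with $e^{-\ep\rho}\le1$ in place of the difference, gives $\E|\delta X^{\ep,j}_{ts}|^2\le ch^{2H}$ and $\E|\XX^{\ep,jl}_{ts}|^2\le ch^{4H}$. The diagonal entries are $\XX^{\ep,jj}_{ts}=\frac12(\delta X^{\ep,j}_{ts})^2$, and by Cauchy--Schwarz they obey the same two bounds as the other entries.

All these variables are Gaussian polynomials of degree at most $2$, so their $L^q$ norms are bounded by constants times their $L^2$ norms. Apply Kolmogorov's criterion with $\beta=H-\theta$ and $\tau=|\ep-\eta|^\theta$, for $\theta>0$ small and $q$ large. It shows that $(\delta X^\ep,\XX^\ep)$ is Cauchy in the stated sense. Chen's relation passes to the limit, and the limit of $X^\ep$ is a version of $X^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ka<\ga<\min(H,1/2)$. By Lemma~\ref{lem:fbm}, Proposition~\ref{prop:lift} and H\"older's inequality, the increments $(\xt^1,\xt^2,\xt^3)$ of the smooth paths $X^\ep$ converge to those of $(X,\XX)$. The convergence holds in every $L^p(\Omega)$, for the norms of Proposition~\ref{prop:lift}, and this recovers \cite[Theorem 5.2]{DT2}. The limit almost surely satisfies Hypothesis~\ref{hyp}, so Theorem~\ref{thm:rough} applies.
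\end{proof}

\begin{remark}
The integrals used in \cite{DT2} for $H\ge1/2$ are covered as well. If $H>1/2$, Lemma~\ref{lem:fbm} and Proposition~\ref{prop:lift} also apply with some $\ga>1/2$. Then $\xt^2$ does not contribute to the limit of the Riemann sums, and $\cj$ is the convolutional Young integral. If $H=1/2$, one may take for $\XX$ the iterated It\^o integral, which gives a rough path by Kolmogorov's criterion. The Stieltjes integrals in Proposition~\ref{prop:lift} have continuous adapted integrands of bounded variation, so they agree with It\^o integrals. Theorem~\ref{thm:rough} then gives the Brownian result of \cite[Section 4.5]{DT2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} A. Ananova, R. Cont: Functional representation and functional calculus for controlled paths. arXiv:2609.06228 (2026).

\bibitem{BM} M. Berger, V. Mizel: Volterra equations with It\^o integrals I, II. \emph{J. Integral Equations} \textbf{2} (1980).

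\bibitem{Bi} A. Bielecki: Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III} \textbf{4} (1956), 261--264.

\bibitem{CGZ} F. Caravenna, M. Gubinelli, L. Zambotti: \emph{Ten lectures on rough paths}. Lecture notes.

\bibitem{CQ} L. Coutin, Z. Qian: Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} \textbf{122} (2002), 108--140.

\bibitem{DT1} A. Deya, S. Tindel: Rough Volterra equations 1: the algebraic integration setting. \emph{Stoch. Dyn.} \textbf{9} (2009), 437--477.

\bibitem{DT2} A. Deya, S. Tindel: Rough Volterra equations 2: convolutional generalized integrals. arXiv:0810.1824 (2008).

\bibitem{DT3} A. Deya, S. Tindel: Rough Volterra equations 2: convolutional generalized integrals. \emph{Stochastic Process. Appl.} \textbf{121} (2011), 1864--1899.

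\bibitem{FP} D. Feyel, A. de La Pradelle: Curvilinear integrals along enriched paths. \emph{Electron. J. Probab.} \textbf{11} (2006), 860--892.

\bibitem{FH} P. Friz, M. Hairer: \emph{A course on rough paths}. Second edition, Springer, 2020.

\bibitem{Gu} M. Gubinelli: Controlling rough paths. \emph{J. Funct. Anal.} \textbf{216} (2004), 86--140.

\bibitem{Gu2} M. Gubinelli: \emph{Rough paths and controlled paths}. Lecture notes, Sheet 1, University of Bonn, 2015.

\bibitem{GT} M. Gubinelli, S. Tindel: Rough evolution equations. \emph{Ann. Probab.} \textbf{38} (2010), 1--75.

\bibitem{HT} F. Harang, S. Tindel: Volterra equations driven by rough signals. \emph{Stochastic Process. Appl.} \textbf{142} (2021), 34--78.

\bibitem{HN} R. Hesse, A. Neam\c tu: Global solutions for semilinear rough partial differential equations. arXiv:2107.13342 (2021).

\bibitem{KNP} A. Kwossek, A. Neuenkirch, D. Pr\"omel: Functional differential equations driven by c\`adl\`ag rough paths. arXiv:2403.17573 (2024).

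\bibitem{NR} D. Nualart, A. R\u a\c scanu: Differential equations driven by fractional Brownian motion. \emph{Collect. Math.} \textbf{53} (2002), 55--81.

\bibitem{PT} D. Pr\"omel, M. Trabs: Paracontrolled distribution approach to stochastic Volterra equations. arXiv:1812.05456 (2018).

\bibitem{Pr} P. Protter: Volterra equations driven by semimartingales. \emph{Ann. Probab.} \textbf{13} (1985), 519--530.

\bibitem{Un} J. Unterberger: Stochastic calculus for fractional Brownian motion with Hurst exponent $H>1/4$: a rough path method by analytic extension. \emph{Ann. Probab.} \textbf{37} (2009), 565--614.

\end{thebibliography}

\end{document}
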